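\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}^{\times}\!}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The Weyl bound for modular form $L$-functions]
{A short proof of the Weyl bound for modular form \\ $L$-functions in the $t$ aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $t$-aspect Weyl bound of Booker, Milinovich, and
Ng for primitive holomorphic cusp forms of any weight and level. The constant
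remains polynomial in the weight and level, and the power of the logarithm
drops to the one that Good obtained for level one. The proof thickens Hecke's
integral to a tube in $\SL_2(\R)$, applies Cauchy's inequality, and bounds the
self-intersections of the tube by an elementary divisor sum.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ and $N$ be positive integers, and let $f\in S_k(\Gamma_1(N))$ be
primitive, that is, a newform with first coefficient $1$. Write
\begin{equation}\label{fourier}
f(z)=\sum_{n\ge1}\lambda_f(n)\,n^{(k-1)/2}e^{2\pi inz}
\quad\text{and}\quad
L(s,f)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^s}.
\end{equation}
The Dirichlet series extends to an entire function. As $|t|\to\infty$,
convexity gives $L(\frac12+it,f)\ll_{f,\varepsilon}|t|^{\frac12+\varepsilon}$,
and the Lindel\"of hypothesis predicts that $\frac12$ may be replaced by $0$ in
the exponent. An estimate with $\frac13$ in that place is known as a Weyl
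bound.

The first such estimate is due to Good \cite{Good}, who used spectral theory to
obtain the bound $|t|^{\frac13}(\log|t|)^{\frac56}$ when $N=1$. Jutila
\cite{Jutila} reached the same power of $|t|$ through a Farey dissection and
Voronoi summation. Booker, Milinovich, and Ng \cite[Theorem~1.1]{BMN} carried
Jutila's method over to every level, obtaining $|t|^{\frac13}\log|t|$ with a
constant polynomial in $k$ and $N$. They needed a new Voronoi formula, a long
stationary phase analysis, a large sieve inequality, and a counting lemma of
Bombieri and Iwaniec \cite{BI}. The purpose of this paper is to prove a
slightly stronger statement by much simpler means.

\begin{theorem}\label{mainthm}
For every primitive $f\in S_k(\Gamma_1(N))$ and every real $t$ with $|t|\ge2$,
\[
|L(\tfrac12+it,f)|\ll k^{11}N^{13}\,|t|^{\frac13}(\log|t|)^{\frac56},
\]
where the implied constant is absolute.
\end{theorem}

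\begin{remark}
The exponents $11$ and $13$ have not been optimized. Hecke operators enter
only in the crude bound of Lemma~\ref{l:size}. With a constant depending on
$f$, the estimate holds for any cusp form on any subgroup of finite index in
$\SL_2(\Z)$ containing $\mat1101$, congruence or not; see \eqref{general}.
\end{remark}

Several other proofs of the Weyl bound are known. For general level, Aggarwal
\cite{Aggarwal}, Aggarwal, Holowinsky, Lin, and Qi \cite{AHLQ}, and Leung
\cite{Leung} obtained $|t|^{\frac13+\varepsilon}$ using simple forms of the
delta method; see also the recent second moment argument of Panigrahy
\cite{Panigrahy}. These proofs lose a factor $|t|^\varepsilon$, and they
combine the delta symbol with summation formulae and an analysis of the
resulting oscillatory integrals. For $N=1$, exponents below $\frac13$ are given
in the preprints \cite{Munshi,HMSS}. The proof below has no Voronoi or Poisson
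summation, delta symbol, Bessel functions, exponential sums, or spectral
theory, and it needs neither Deligne's bound nor the Rankin--Selberg method.
Beyond basic facts about modular forms and holomorphic functions, it uses
Stirling's formula, Parseval's identity, and one application of van der
Corput's derivative tests.

Our argument belongs to the geometric approach to bounding periods. The closest
earlier work is that of Flaminio, Forni, and Tanis \cite{FFT}, who bounded
twisted horocycle integrals of length $T$ by $T^{\frac56}(\log T)^{\frac12}$
(on compact quotients and on closed horocycles) and applied this to Fourier
coefficients of cusp forms. The proportions of our tube, and the idea of
controlling its close returns on average, come from their rescaling argument.
Replacing a form by a short twisted horocycle average before applying Cauchy's
inequality is a device of Venkatesh \cite{Venkatesh}. Subconvexity via Hecke's
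integral is developed there and by Michel and Venkatesh \cite{MV}, and
Bernstein and Reznikov \cite{BR} bound periods by thickening a cycle along
directions in which a test vector is almost invariant. No result of these
papers is used here. Our contribution is to carry out these ideas for Hecke's
integral in coordinates where each step becomes a short explicit calculation.

Here is a sketch. Hecke's integral along a ray of slope about $1/t$ expresses
$t^{-\frac12}L(\frac12-it,f)$ as an integral of $f$ over a curve that is nearly
a horocycle, and the two ends of the curve may be discarded
(Lemma~\ref{l:hecke}). As the integral is known explicitly on \emph{every} ray,
one sees at once that it hardly changes if $f$ is replaced by a twisted average
$\phi$ over horocycle arcs of length about $H=(t\log t)^{\frac13}$, or if the
curve is moved within a tube of cross-section $H^{-1}\times H^{-2}$. The
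averaging reduces the $L^2$ norm by a factor $H^{-\frac12}$
(Proposition~\ref{p:norm}), and the tube covers the modular quotient with
multiplicity bounded in mean square (Proposition~\ref{p:overlap}). Cauchy's
inequality then gives the bound $t^{\frac12}H^{-\frac12}\log t$.

Section~\ref{s:modular} contains two lemmas on modular forms. In
Section~\ref{s:proof} we deduce Theorem~\ref{mainthm} from the two
propositions, which are then proved in Sections~\ref{s:norm}
and~\ref{s:overlap}.

\section{Modular forms}\label{s:modular}
All implied constants from now on are absolute. We write $\HH$ for the upper
half-plane, $G=\SL_2(\R)$, $\kappa=k/2$, and $\dm x=\mathrm{d}x/x$. Powers and
logarithms take their principal values. For $g=\mat abcd\in G$, put
$(f|g)(z)=(cz+d)^{-k}f(gz)$.

Let $\Gamma$ be a subgroup of finite index $m$ in $\SL_2(\Z)$ that contains
$\mat1101$, and let $f$ be any cusp form of weight $k$ for $\Gamma$, with
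$\lambda_f(n)$ and $L(s,f)$ as in \eqref{fourier}. The function
$F(z)=(\Im z)^\kappa|f(z)|$ is bounded on $\HH$, and
\begin{equation}\label{Fg}
(\Im z)^\kappa\,|(f|g)(z)|=F(gz)\quad\text{for }g\in G.
\end{equation}
We set
\[
B=\sup_{z\in\HH}F(z)\quad\text{and}\quad
B^*=\Big(\frac{2\pi e}{\kappa}\Big)^{\kappa}B.
\]

In place of an approximate functional equation we use a truncated form of
Hecke's integral.

\begin{lemma}\label{l:hecke}
Let $t\ge2$ and $X\ge1$, and put
\[
\Lambda=(2\pi)^{-\kappa+it}e^{\pi i(\kappa-it)/2}\,\Gamma(\kappa-it)\,
L(\tfrac12-it,f).
\]
If $z\in\HH$, $\frac12\le|z|\le2$, and $y=\Im z$, then
\[
\int_{1/X}^Xf(xz)\,x^{\kappa-it}\dm x
=\Lambda z^{-\kappa+it}+O\bigg(\frac{B}{y^\kappa}\sqrt{\frac{k^3m}{Xty}}\bigg).
\]
\end{lemma}

\begin{proof}
Let $S=\mat0{-1}10$. By the pigeonhole principle, $S\mat1h01S^{-1}\in\Gamma$
for some $h$ with $1\le h\le m$. Hence each of the cusp forms $f_1=f$ and
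$f_1=f|S$ has an expansion $f_1(z)=\sum_{n\ge1}c_ne^{2\pi inz/h}$ with
$h\le m$. In particular, $f(xz)$ decays rapidly as $x\to\infty$ and as
$x\to0$. For large $\Re s$, termwise integration gives
\[
\int_0^\infty f(xz)\,x^s\dm x=(-2\pi iz)^{-s}\,\Gamma(s)\,L(s-\kappa+\tfrac12,f),
\]
and this persists for all $s$ by analytic continuation. At $s=\kappa-it$ the
right-hand side is $\Lambda z^{-\kappa+it}$.

To remove the two ends of the integral, we show that
\begin{equation}\label{tail}
y^\kappa\int_X^\infty f_1(xz)\,x^{\kappa\pm it}\dm x\ll B\sqrt{\frac{k^3h}{Xty}}
\quad\text{for all }z\in\HH.
\end{equation}
The case $f_1=f$ accounts for $x>X$. The case $f_1=f|S$ accounts for $x<1/X$,
because $z'=-1/z$ has imaginary part $y'=y/|z|^2\asymp y$ and
\[
y^\kappa\bigg|\int_0^{1/X}f(xz)\,x^{\kappa-it}\dm x\bigg|
=(y')^\kappa\bigg|\int_X^\infty(f|S)(xz')\,x^{\kappa+it}\dm x\bigg|.
\]

Recall van der Corput's tests \cite[Lemmas~4.2 and 4.4]{Titchmarsh}: for a real
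phase $\Phi$ on an interval, $|\int e^{i\Phi}|\le4/\lambda$ if $\Phi'$ is
monotonic and $|\Phi'|\ge\lambda$, and $|\int e^{i\Phi}|\le8/\sqrt\lambda$ if
$|\Phi''|\ge\lambda$. Take $\Phi(\nu)=\beta e^\nu\pm t\nu$ with $\beta\in\R$,
and use the first test where $|\beta|e^\nu\le t/2$ and the second elsewhere.
This shows that
\[
\int_Ie^{i\beta\eta}\,\eta^{\pm it}\dm\eta\ll t^{-\frac12}
\]
for every compact interval $I\subset(0,\infty)$. Now insert the Fourier series
of $f_1$ into \eqref{tail}, substitute $\eta=xy$, and integrate each term by
parts. With $\psi_n(\eta)=\eta^\kappa e^{-2\pi n\eta/h}$, the left-hand side of
\eqref{tail} is
\begin{equation}\label{tail2}
\ll t^{-\frac12}\int_{Xy}^\infty\sum_{n\ge1}|c_n\psi_n'(\eta)|\dd\eta.
\end{equation}
Put $\eta_1=k\eta/(k+1)$. Parseval's identity on the line $\Im z=\eta_1$,
together with \eqref{Fg}, gives $\sum_n|c_n\psi_n(\eta_1)|^2\le B^2$. Moreover,
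\[
\eta\,|\psi_n'(\eta)|
=\Big|\kappa-\frac{2\pi n\eta}h\Big|\Big(1+\frac1k\Big)^{\kappa}
e^{-\frac{2\pi n\eta}{(k+1)h}}\,\psi_n(\eta_1)
\ll k\,e^{-\frac{n\eta}{kh}}\,\psi_n(\eta_1).
\]
Since $\sum_{n\ge1}e^{-2n\eta/(kh)}\le kh/\eta$, Cauchy's inequality bounds the
sum in \eqref{tail2} by $O(B\sqrt{k^3h/\eta^3})$. Integrating over $\eta$ gives
\eqref{tail}.
\end{proof}

The second lemma serves only to make the dependence on $k$ and $N$ explicit.

\begin{lemma}\label{l:size}
If $f\in S_k(\Gamma_1(N))$ is primitive, then $B^*\ll k^9N^{12}$.
\end{lemma}

\begin{proof}
Let $\xi$ be the nebentypus of $f$. Multiplying the eigenvalue equation
\[
\lambda_f(n)\,n^{\kappa-\frac12}f(z)
=\frac1n\sum_{ad=n}\xi(a)\,a^k\sum_{0\le b<d}f\Big(\frac{az+b}d\Big)
\]
by $y^\kappa$, where $y=\Im z$, and taking suprema, we find that
$|\lambda_f(n)|\le n^{-\frac12}\sum_{d\mid n}d\le n^{\frac32}$. The maximum of
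$\eta^{\kappa+3}e^{-2\pi\eta}$ on $(0,\infty)$ is
$(\frac{\kappa+3}{2\pi e})^{\kappa+3}\ll k^3(\frac\kappa{2\pi e})^\kappa$, so
\[
F(z)\le\sum_{n\ge1}n\,(ny)^\kappa e^{-2\pi ny}
\ll\frac{k^3}{y^3}\Big(\frac\kappa{2\pi e}\Big)^\kappa.
\]
It therefore suffices to show that the supremum of $F$ may be taken over points
of imaginary part at least $(4k^2N^4)^{-1}$.

The function $F$ is invariant under $\Gamma_0(N)$, whose cusps are represented
by fractions $a/c$ with $c\mid N$. So we need only consider the values
$F(\gamma z)$ with $\gamma=\mat abcd\in\SL_2(\Z)$, $1\le c\le N$, and
$y\ge\frac12$. Now $f|\gamma$ has period $N$, and
$e^{-2\pi iz/N}(f|\gamma)(z)$ is a holomorphic function of $e^{2\pi iz/N}$ in
the unit disc. Its maximum modulus on the line $\Im z=y$ is thus nonincreasing
in $y$. As $y^\kappa e^{-2\pi y/N}$ decreases for $y\ge kN$, it follows from
\eqref{Fg} that we may assume $y\le kN$. By periodicity we may also assume
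$|\Re z+d/c|\le N$, and then $\Im(\gamma z)=y/|cz+d|^2\ge(4k^2N^4)^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{s:proof}
\subsection{Initial reduction}
We shall prove, for any $\Gamma$ and $f$ as in Section~\ref{s:modular}, that
\begin{equation}\label{general}
|L(\tfrac12\pm it,f)|\ll k^2m^{\frac12}B^*\,t^{\frac13}(\log t)^{\frac56}
\quad\text{for }t\ge2.
\end{equation}
Theorem~\ref{mainthm} follows from this and Lemma~\ref{l:size}, since
$\Gamma_1(N)$ has index at most $N^2$. It is enough to treat the minus sign.
Indeed, $\overline{f(-\bar z)}$ has coefficients $\overline{\lambda_f(n)}$ and
is a cusp form for the conjugate of $\Gamma$ by $\mat{-1}001$, with the same
$m$ and $B$.

Let $\delta\le\frac1{10}$ be a positive absolute constant, to be chosen below,
and put
\[
H=(t\log t)^{\frac13},\qquad\text{so that }H^2\le t.
\]
For $s=\kappa+it$, Stirling's formula gives
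$|\Gamma(s)|\asymp|s|^{\kappa-\frac12}e^{-\kappa-t\arg s}$, uniformly in $k$
and $t$. Hence
\begin{equation}\label{stirling}
|\Lambda|\asymp(2\pi e)^{-\kappa}\,|s|^{\kappa-\frac12}\,
e^{t\arctan(\kappa/t)}\,|L(\tfrac12-it,f)|.
\end{equation}
Apply Lemma~\ref{l:hecke} with $X=1$ and $z=(t+i\kappa)/|s|$. The integral
vanishes and $|z^{-\kappa+it}|=e^{-t\arctan(\kappa/t)}$, so
\[
|L(\tfrac12-it,f)|\ll km^{\frac12}B^*\,|s|\,t^{-\frac12}
\ll km^{\frac12}B^*\,(k+t^{\frac12}).
\]
If $k>\delta H$, then $t\ll k^3$ and this implies \eqref{general}. We may
therefore assume that
\begin{equation}\label{ksmall}
k\le\delta H.
\end{equation}
In particular, $H\ge10$ and $k^3\le t^2$. Thus $t\arctan(\kappa/t)=\kappa+O(1)$
and $|s|^{\kappa-\frac12}\asymp t^{\kappa-\frac12}$, and \eqref{stirling}
becomes
\begin{equation}\label{stirling2}
|\Lambda|\asymp(2\pi)^{-\kappa}\,t^{\kappa-\frac12}\,|L(\tfrac12-it,f)|.
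\end{equation}

\subsection{Thickening Hecke's integral}
On the set of $g=\mat abcd\in G$ with $b,d>0$ we use the coordinates
\[
x=b/d,\qquad u=c/d,\qquad w=bd,
\]
and we abbreviate $v=a/b=u+1/w$. Then
\begin{equation}\label{slash}
(f|g)(z)=w^{-\kappa}(1+uz)^{-k}\,x^\kappa f(x\zeta),
\quad\text{where }\zeta=\frac{1+vz}{1+uz}.
\end{equation}
The bi-invariant Haar measure
$\mathrm{d}g=2|d|^{-1}\,\mathrm{d}b\,\mathrm{d}c\,\mathrm{d}d$ on $G$ equals
$\mathrm{d}u\dd w\dm x$ in these coordinates. Let $\Omega\subset G$ be the tube
\[
H^{-1}\le x\le H,\qquad 0\le u\le H^{-2},\qquad t\le w\le t(1+H^{-1}).
\]
Its cross-section in the $(u,w)$-plane has area $t/H^3=1/\log t$, and
$0\le v\le2H^{-2}$ on $\Omega$. Finally, put $\ell=\delta H$ and define
\[
\phi(g)=\frac{\kappa^\kappa}{\ell}\int_0^\ell
(f|g)(\theta+i\kappa)\,e^{-i\theta}\dd\theta\quad\text{for }g\in G.
\]
This is a function on $\Gamma\backslash G$.

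Fix $(u,w)$ in the cross-section, and let $z=\theta+i\kappa$ with
$0\le\theta\le\ell$. Until $\delta$ is chosen, implied constants do not depend
on it. By \eqref{ksmall} we have $|z|\le2\delta H$, so $|uz|$ and $|vz|$ are at
most $1/H$. Consequently,
\[
\tfrac12\le|\zeta|\le2\quad\text{and}\quad
\Im\zeta=\frac{\kappa}{w|1+uz|^2}\asymp\frac kt.
\]
By \eqref{slash} and Lemma~\ref{l:hecke}, applied at $\zeta$ with $X=H$,
\begin{equation}\label{oneray}
\int_{1/H}^H(f|g)(z)\,x^{-it}\dm x
=\Lambda\,w^{-\kappa}(1+uz)^{-k}\zeta^{-\kappa}\,\zeta^{it}
+O\big(\kappa^{-\kappa}kB\sqrt{m/H}\big).
\end{equation}
Each of $w/t$, $1+uz$, and $\zeta$ is $1+O(1/H)$, so \eqref{ksmall} gives
$w^{-\kappa}(1+uz)^{-k}\zeta^{-\kappa}=t^{-\kappa}(1+O(\delta))$. Also,
\[
t\log\zeta=t\int_u^v\frac{z\dd\nu}{1+\nu z}
=\frac{tz}{w}\Big(1+O\Big(\frac1H\Big)\Big)=z+O(\delta),
\]
whence $\zeta^{it}=e^{i\theta}e^{-\kappa}(1+O(\delta))$. We multiply
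\eqref{oneray} by $\kappa^\kappa e^{-i\theta}$ and average over $\theta$, $u$,
and $w$ to get
\[
(\log t)\int_\Omega\phi(g)\,x^{-it}\dd g
=\Lambda\Big(\frac{\kappa}{et}\Big)^\kappa(1+O(\delta))+O\big(kB\sqrt{m/H}\big).
\]
Now choose $\delta$ so small that the term $O(\delta)$ has modulus at most
$\frac12$. In view of \eqref{stirling2}, we obtain
\begin{equation}\label{reduction}
\Big(\frac\kappa{2\pi e}\Big)^\kappa t^{-\frac12}\,|L(\tfrac12-it,f)|
\ll(\log t)\int_\Omega|\phi(g)|\dd g+kB\sqrt{m/H}.
\end{equation}

\subsection{Cauchy's inequality and conclusion of the proof}
We need two estimates, whose proofs occupy Sections~\ref{s:norm}
and~\ref{s:overlap}. The second involves neither $f$ nor $\Gamma$, which is why
the level causes no difficulty.

\begin{proposition}\label{p:norm}
We have $\displaystyle\int_{\Gamma\backslash G}|\phi(g)|^2\dd g\ll kmB^2/H$.
\end{proposition}

\begin{proposition}\label{p:overlap}
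We have
$\displaystyle\sum_{\gamma\in\SL_2(\Z)}\vol(\Omega\cap\gamma^{-1}\Omega)\ll1$.
\end{proposition}

Let $P(g)=\#\{\gamma\in\Gamma:\gamma g\in\Omega\}$. By unfolding and
Proposition~\ref{p:overlap},
\[
\int_{\Gamma\backslash G}P(g)^2\dd g=\int_\Omega P(g)\dd g
=\sum_{\gamma\in\Gamma}\vol(\Omega\cap\gamma^{-1}\Omega)\ll1.
\]
Hence Cauchy's inequality and Proposition~\ref{p:norm} give
\[
\int_\Omega|\phi(g)|\dd g=\int_{\Gamma\backslash G}|\phi(g)|\,P(g)\dd g
\ll B\sqrt{km/H}.
\]
Inserting this into \eqref{reduction}, we conclude that
\[
|L(\tfrac12-it,f)|\ll km^{\frac12}B^*\,t^{\frac12}H^{-\frac12}\log t
=km^{\frac12}B^*\,t^{\frac13}(\log t)^{\frac56}.
\]
This establishes \eqref{general}, and with it Theorem~\ref{mainthm}.

\section{Proof of Proposition~\ref{p:norm}}\label{s:norm}
We begin with a standard matrix coefficient calculation. For $z,z'\in\HH$, let
\[
K(z,z')=\int_{\Gamma\backslash G}(f|g)(z)\,\overline{(f|g)(z')}\dd g.
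\]
The quotient has volume $O(m)$, and by \eqref{Fg} the integrand is bounded,
locally uniformly in $z$ and $z'$. So $K$ is holomorphic in $z$ and
$\overline{z'}$. Since $G$ acts transitively on $\HH$ and the measure is
right-invariant, \eqref{Fg} also shows that
\[
K(z,z)=A\,(\Im z)^{-k},\quad\text{where }
A=\int_{\Gamma\backslash G}F(gi)^2\dd g\ll mB^2.
\]
A holomorphic function of $z$ and $\overline{z'}$ is determined by its values
on the diagonal $z=z'$, and therefore
\[
K(z,z')=A\Big(\frac{z-\overline{z'}}{2i}\Big)^{-k}.
\]
In particular, for real $\theta$ and $\theta'$,
\[
\kappa^kK(\theta+i\kappa,\theta'+i\kappa)
=A\Big(1-\frac{i(\theta-\theta')}k\Big)^{-k}
=kA\int_0^\infty\frac{(k\nu)^{k-1}e^{-k\nu}}{(k-1)!}\,e^{i(\theta-\theta')\nu}\dd\nu.
\]
We multiply by $\ell^{-2}e^{-i(\theta-\theta')}$ and integrate over
$\theta,\theta'\in[0,\ell]$ to get
\[
\int_{\Gamma\backslash G}|\phi(g)|^2\dd g
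=\frac{kA}{\ell^2}\int_0^\infty\frac{(k\nu)^{k-1}e^{-k\nu}}{(k-1)!}
\bigg|\int_0^\ell e^{i\theta(\nu-1)}\dd\theta\bigg|^2\dd\nu.
\]
The fraction in the integrand is at most $1$. By Parseval's identity, the
right-hand side is thus at most $2\pi kA/\ell\ll kmB^2/H$. \qed

\section{Proof of Proposition~\ref{p:overlap}}\label{s:overlap}
As in the relative trace formula for the diagonal torus (cf.\ \cite{RR}), we
sort the matrices $\gamma=\mat pqrs\in\SL_2(\Z)$ according to the integer
\[
n=-qr=1-ps.
\]
We consider only those $\gamma$ for which $\Omega\cap\gamma^{-1}\Omega$ is
nonempty. Suppose that $g$ and $g'=\gamma g$ lie in $\Omega$, and mark the
entries and coordinates of $g'$ with primes. From $\gamma=g'g^{-1}$ we read off
$q=bb'(v-v')$ and $r=dd'(u'-u)$. Hence
\[
|n|=ww'\,|u-u'|\,|v-v'|\le Y,\quad\text{where }
Y=\frac{8t^2}{H^4}=\frac{8H^2}{(\log t)^2}.
\]
Next, $w'=(pb+qd)(rb+sd)$, so that
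\[
\frac{w'}w=1+\rho(x),\quad\text{where }\rho(x)=prx+\frac{qs}x-2n.
\]
The coordinate $x$ of $g$ therefore lies in the set
\[
E_\gamma=\big\{x\in[H^{-1},H]:|\rho(x)|\le H^{-1}\big\}.
\]
Let $\mu(\gamma)$ be the measure of $E_\gamma$ with respect to $\dm x$. Then
$\vol(\Omega\cap\gamma^{-1}\Omega)\le\mu(\gamma)/\log t$, and it suffices to
prove that
\begin{equation}\label{goal}
\sum_\gamma\mu(\gamma)\ll\log t.
\end{equation}

If $n=0$, then $p=s=\pm1$ and one of $q,r$ vanishes, so
$|r|x+|q|/x=|\rho(x)|\le H^{-1}$ on $E_\gamma$. This forces $|q|,|r|\le1$.
There are $O(1)$ such matrices, and each has $\mu(\gamma)\le2\log H\le\log t$.

Suppose now that $n\ne0$. Since $pqrs=n^2-n$, we have the identity
\[
\Big(x\frac{\mathrm{d}\rho}{\mathrm{d}x}\Big)^2
=\Big(prx-\frac{qs}x\Big)^2=(\rho+2n)^2-4(n^2-n)=\rho^2+4n(1+\rho).
\]
On $E_\gamma$ we have $|\rho|\le\frac1{10}$. It follows that $n$ is positive
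and that $|x\,\mathrm{d}\rho/\mathrm{d}x|\ge\sqrt n$ there. As $\rho$ takes
each value at most twice, a change of variables gives
\begin{equation}\label{mu}
\mu(\gamma)\le\frac{4}{H\sqrt n}.
\end{equation}

If $n=1$, then $q=-r=\pm1$ and one of $p,s$ vanishes, so
$|p|x+|s|/x=|\rho(x)+2|\le3$ on $E_\gamma$. Hence $|p|,|s|\le3H$. There are
$O(H)$ such matrices, and by \eqref{mu} they contribute $O(1)$ to \eqref{goal}.

Each $n\ge2$ arises from at most $4\tau(n)\tau(n-1)$ matrices, where $\tau$ is
the divisor function. At least half of the divisors of a positive integer not
exceeding $Z$ are at most $\sqrt Z$, and the conditions $j_1\mid n$ and
$j_2\mid n-1$ confine $n$ to at most one class modulo $j_1j_2$. This gives the
classical estimate
\[
\sum_{2\le n\le Z}\tau(n)\tau(n-1)
\le4\sum_{j_1,j_2\le\sqrt Z}\Big(\frac Z{j_1j_2}+1\Big)\ll Z(\log Z)^2
\quad\text{for }Z\ge2.
\]
By \eqref{mu} and partial summation, the matrices with $n\ge2$ contribute
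\[
\ll\frac1H\sum_{2\le n\le Y}\frac{\tau(n)\tau(n-1)}{\sqrt n}
\ll\frac{\sqrt Y(\log t)^2}H\ll\log t.
\]
This proves \eqref{goal}, and hence the proposition. \qed

\begin{thebibliography}{99}

\bibitem{Aggarwal}
K.~Aggarwal, \emph{Weyl bound for $\mathrm{GL}(2)$ in $t$-aspect via a simple
delta method}, J. Number Theory \textbf{208} (2020), 72--100.

\bibitem{AHLQ}
K.~Aggarwal, R.~Holowinsky, Y.~Lin, and Z.~Qi, \emph{A Bessel delta method and
exponential sums for $\mathrm{GL}(2)$}, Q. J. Math. \textbf{71} (2020),
1143--1168.

\bibitem{BR}
J.~Bernstein and A.~Reznikov, \emph{Subconvexity bounds for triple
$L$-functions and representation theory}, Ann. of Math. (2) \textbf{172}
(2010), 1679--1718.

\bibitem{BI}
E.~Bombieri and H.~Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann.
Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 449--472.

\bibitem{BMN}
A.~R. Booker, M.~B. Milinovich, and N.~Ng, \emph{Subconvexity for modular form
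$L$-functions in the $t$ aspect}, Adv. Math. \textbf{341} (2019), 299--335.

\bibitem{FFT}
L.~Flaminio, G.~Forni, and J.~Tanis, \emph{Effective equidistribution of
twisted horocycle flows and horocycle maps}, Geom. Funct. Anal. \textbf{26}
(2016), 1359--1448.

\bibitem{Good}
A.~Good, \emph{The square mean of Dirichlet series associated with cusp forms},
Mathematika \textbf{29} (1982), 278--295.

\bibitem{HMSS}
R.~Holowinsky, R.~Munshi, P.~Sharma, and J.~Streipel, \emph{Sub-Weyl bound for
$GL(2)$ via trivial delta}, preprint, arXiv:2503.00656.

\bibitem{Jutila}
M.~Jutila, \emph{Lectures on a method in the theory of exponential sums}, Tata
Inst. Fund. Res. Lectures on Math. and Phys., vol.~80, Springer, 1987.

\bibitem{Leung}
W.~H. Leung, \emph{$\mathrm{GL}(2)$ Weyl bound via a multiplicative character
delta method}, preprint, arXiv:2102.05577.

\bibitem{MV}
P.~Michel and A.~Venkatesh, \emph{The subconvexity problem for
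$\mathrm{GL}_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010),
171--271.

\bibitem{Munshi}
R.~Munshi, \emph{Sub-Weyl bounds for $GL(2)$ $L$-functions}, preprint,
arXiv:1806.07352.

\bibitem{Panigrahy}
S.~Panigrahy, \emph{Short second moment of $\mathrm{GL}(2)$ $L$-functions via
trivial delta}, preprint, arXiv:2608.08149.

\bibitem{RR}
D.~Ramakrishnan and J.~Rogawski, \emph{Average values of modular $L$-series via
the relative trace formula}, Pure Appl. Math. Q. \textbf{1} (2005), 701--735.

\bibitem{Titchmarsh}
E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed.,
revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Venkatesh}
A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds and
subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\end{thebibliography}

\end{document}
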